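\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\veczero}{\mathbf0}
\newcommand{\vecone}{\mathbf1}
\renewcommand{\O}{\mathcal O}

\title{4-Block Mixed-Integer Programming is in XP but W[1]-Hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{4-Block MILP is in XP but W[1]-Hard}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Mixed-integer linear programs (MILPs) contain both integer and continuous variables. For programs with few integer variables, for $n$-fold programs, and for 2-stage stochastic programs, the mixed problem is fixed-parameter tractable (FPT), just like the pure integer problem. The method that handles the last two classes fails for their common generalization, the 4-block programs, as shown by Brand, Koutecký, and Ordyniak [AAAI 2021]. Pure 4-block integer programming was recently proved to be FPT, while the complexity of the mixed problem has remained open.

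We settle it. Let $q$ be the number of continuous global variables, let $h$ be the number of global constraints that contain a continuous local variable, and let $m=\min\{q,h\}$. Up to an FPT factor, a 4-block MILP with $n$ blocks can be solved in time $n^{m(m+1)+h}$, and its feasibility can be decided in time $n^{m(m+1)}$. For $q=0$ the problem is FPT. In contrast, optimization is W[1]-hard with a single continuous global variable, and feasibility is W[1]-hard when $m$ is unbounded. Both exponents are optimal up to a constant factor, unless cliques of size $\kappa$ in $N$-vertex graphs can be detected in time $f(\kappa)N^{o(\kappa)}$.

The algorithm rests on a short list, independent of the objective and the right-hand side, that contains the fractional part of the global variables of some optimal solution. The lower bound for feasibility uses $2d$ continuous global variables to multiply two $d\times d$ matrices of integer variables.
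\end{abstract}

\section{Introduction}
Many optimization models combine discrete decisions with quantities that vary continuously. They are expressed as mixed-integer linear programs (MILPs), which have the form
\begin{equation}
\label{eq:milp}
\min\{c^\top x\mid Ax=b,\ l\le x\le u,\ x_j\in\Z\text{ for all }j\in\mathcal Z\}.
\end{equation}
Here $A$, $b$, $c$, $l$, and $u$ are integral, and $\mathcal Z$ is a given set of coordinates. The variables outside $\mathcal Z$ are \emph{continuous}. If there are none, we speak of an integer program (IP).

Both problems are NP-hard, and it is natural to ask which tractable classes of IPs remain tractable when continuous variables are admitted. Lenstra~\cite{Lenstra} answered this for IPs with few variables: his algorithm extends to MILPs with few integer variables and any number of continuous ones.

We study the question for block-structured programs; see~\cite{Survey} for a survey. A \emph{4-block} matrix has the form
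\begin{equation}
\label{eq:matrix}
A=\begin{bmatrix}
A_0&B_1&\cdots&B_n\\
C_1&D_1&&\\
\vdots&&\ddots&\\
C_n&&&D_n
\end{bmatrix},
\end{equation}
where $A_0\in\Z^{r\times p}$, $B_i\in\Z^{r\times t}$, $C_i\in\Z^{s\times p}$, and $D_i\in\Z^{s\times t}$ for $i\in[n]=\{1,\dots,n\}$. The first $p$ variables and the first $r$ constraints are \emph{global}, and the others are \emph{local}. The case $p=0$ gives the \emph{$n$-fold} programs, and the case $r=0$ gives the \emph{2-stage stochastic} programs. Both global parts are needed, for example, when a stochastic program constrains an average over its scenarios.

Let $\Delta\ge1$ bound the absolute values of the matrix entries, let $k=p+r+s+t+\Delta$, and let $|I|$ be the encoding length of the instance. An algorithm is \emph{FPT} if it runs in time $g(k)|I|^{\O(1)}$, and \emph{XP} if it runs in time $g(k)|I|^{g(k)}$, for a computable function $g$. FPT algorithms have long been known for 2-stage stochastic IPs~\cite{HS} and for $n$-fold IPs~\cite{HOR}. For 4-block IPs, Hemmecke, Köppe, and Weismantel~\cite{HKW} gave an XP algorithm. FPT algorithms were found recently by Koutecký, Lassota, and Ligthart~\cite{KLL} and, independently, by Jansen, Ohnesorge, and Wambsganz~\cite{JOW}.

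Brand, Koutecký, and Ordyniak~\cite{BKO} extended the first two of these results to MILPs. They proved that some optimal solution has denominators bounded in terms of the parameters, so that scaling turns the MILP into an IP of the same kind. They also showed that this approach stops short of 4-block programs, where denominators of order $n$ can be necessary. To our knowledge, no parameterized algorithm or hardness result for general 4-block MILPs has appeared since. In this paper, we determine their complexity.

\subsection*{Our contribution}
A \emph{4-block MILP} is a program (\ref{eq:milp}) whose matrix has the form (\ref{eq:matrix}). We allow arbitrary integers in the columns of the integer global variables, and require all other entries of $A$ to have absolute value at most $\Delta$. A global constraint is \emph{mixed} if some continuous local variable has a nonzero coefficient in it. The complexity is governed by
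\[
q=\text{number of continuous global variables},\qquad
h=\text{number of mixed constraints},
\]
and by $m=\min\{q,h\}$. To solve a program means to find an optimal solution or to report infeasibility. Running times count arithmetic operations.

\begin{restatable}{theorem}{thmalgorithm}
\label{thm:algorithm}
There is a computable function $g$ such that the following holds for 4-block MILPs.
\begin{enumerate}
\item[(a)] If $q=0$, the program can be solved in time $g(k)\cdot|I|^{\O(1)}$.
\item[(b)] Every program can be solved in time $g(k)\cdot n^{m(m+1)+h}\cdot|I|^{\O(1)}$.
\item[(c)] Feasibility can be decided in time $g(k)\cdot n^{m(m+1)}\cdot|I|^{\O(1)}$.
\end{enumerate}
\end{restatable}

Part (a) follows quickly from~\cite{BKO,KLL}. Parts (b) and (c) deal with the unbounded denominators. Their exponents do not depend on the number of integer global variables, on the number of non-mixed global constraints, or on the size of the blocks. We first guess the fractional part of the global variables from a list of $g(k)n^{m(m+1)}$ candidates. We then collect the fractional parts of all local variables in a few new global variables. After scaling, large coefficients occur only in global columns, where the algorithm of~\cite{KLL} permits them.

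Our second result shows that both terms of the exponent are necessary. In the \textsc{Clique} problem, we are given a graph $G$ on $N$ vertices and an integer $\kappa$, and ask for $\kappa$ pairwise adjacent vertices. The problem is W[1]-complete with parameter $\kappa$~\cite{Cygan}.

\begin{restatable}{theorem}{thmhardness}
\label{thm:hardness}
From an instance $(G,\kappa)$ of \textsc{Clique}, one can construct in polynomial time
\begin{enumerate}
\item[(a)] a 4-block MILP with $q=1$ and $h=\kappa+2$ whose optimal value is $0$ if and only if $G$ has a clique of size $\kappa$; and
\item[(b)] a 4-block MILP with $q,h\le3\lceil\sqrt{\kappa+1}\rceil$ that is feasible if and only if $G$ has a clique of size $\kappa$.
\end{enumerate}
In both programs, all matrix entries are in $\{-1,0,1\}$, we have $s=3$, $t=5$, and $p,r=\O(\kappa^2)$, and all numbers are bounded by a polynomial in $N$.
\end{restatable}

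Thus, unless $\mathrm{FPT}=\mathrm{W}[1]$, mixed 4-block programs are harder than pure ones. More precisely, consider the programs with $q\le q_0$ and $h\le h_0$, where $q_0,h_0\in\Z_{\ge0}\cup\{\infty\}$ are fixed. If $\mathrm{FPT}\ne\mathrm{W}[1]$, the two theorems show that
\begin{itemize}
\item optimization is FPT if and only if $q_0=0$ or $h_0<\infty$; and
\item feasibility is FPT if and only if $q_0<\infty$ or $h_0<\infty$.
\end{itemize}
They also determine the exponents up to a constant factor. An algorithm with running time $g(k)|I|^{o(h)}$ for optimization with $q=1$, or with running time $g(k)|I|^{o(m^2)}$ for feasibility, would solve \textsc{Clique} in time $f(\kappa)N^{o(\kappa)}$. None of these statements relies on the exponential time hypothesis.

The hardness persists for \emph{uniform} programs, in which all blocks have the same matrices $B_i$, $C_i$, and $D_i$, if $s$ and $t$ may be $\O(\kappa^2)$. We also show that large coefficients cannot be allowed in the column of a continuous global variable, since feasibility then becomes NP-hard for constant block dimensions.

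\subsection*{Related work}
The closest work is that of Brand, Koutecký, and Ordyniak~\cite{BKO} discussed above. It covers all matrices with small entries and small primal or dual treedepth. Brand, Koutecký, Lassota, and Ordyniak~\cite{BKLO} allow fractional right-hand sides and bounds. In that setting, $n$-fold MILP is NP-hard for constant block dimensions, and 2-stage stochastic MILP is in XP and W[1]-hard. Their lower bounds depend on the fractional input, as both classes are FPT for integral data. Our input is integral, and the fractions are generated by the program itself. Del Pia~\cite{DelPia} treats two-stage programs with quadratic objectives and a fixed number of integer variables.

The FPT algorithm of~\cite{KLL} is our main subroutine. It guesses the residues of the global variables, following Cslovjecsek, Koutecký, Lassota, Pilipczuk, and Polak~\cite{CKLPP} and Ligthart~\cite{Ligthart}, and exploits that the value function is convex extensible on each residue class. Guessing a fractional part is the analogous step for a continuous variable. Here, however, the number of guesses has to grow with $n$.

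Our reductions use several known devices. Herrmann~\cite{Herrmann} proved that integer quadratic programming is W[1]-hard in the number of variables by bounding squares from above with linear constraints and subtracting the true squares in the objective. We follow this scheme, and our task is to produce the true squares within a linear program. For this we use McCormick's inequalities~\cite{McCormick}, and the observation from~\cite{CKLPP} that summing local copies of a global variable simulates a large coefficient. We check a matrix product by reading its rows as numbers in a large base, in the manner of Korec and Wiedermann~\cite{KW}. Edges are encoded by the standard use of a Sidon set.

\section{Fractional parts of optimal solutions}
\label{sec:structure}
In this section, we construct the list of candidates for the fractional part of the global variables. A quantity is called \emph{bounded} if it is at most a computable function of $k$. The letter $g$ denotes such a function, which may change between occurrences.

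Write $x=(x_0,x_1,\dots,x_n)$ with $x_0\in\R^p$ and $x_i\in\R^t$, and split $b$, $c$, $l$, and $u$ accordingly. Let $R_i\subseteq[t]$ be the set of continuous coordinates of block $i$. Let $\bar A_0$ and $\bar C_i$ consist of the $q$ columns of $A_0$ and $C_i$ that belong to continuous variables.

For a feasible solution $x$, let $f_i=x_i-\lfloor x_i\rfloor$ for $0\le i\le n$. The \emph{global fractional part} of $x$ is the restriction $\varphi\in[0,1)^q$ of $f_0$ to the continuous coordinates. For $i\in[n]$, let $J_i\subseteq R_i$ be the support of $f_i$, and define the \emph{carry}
\begin{equation}
\label{eq:carry}
e_i=\bar C_i\varphi+D_if_i=b_i-C_i\lfloor x_0\rfloor-D_i\lfloor x_i\rfloor.
\end{equation}
The first expression gives $\|e_i\|_\infty\le(p+t)\Delta$, and the second gives $e_i\in\Z^s$. Block $i$ is \emph{regular} if the columns of $D_i$ indexed by $J_i$ are linearly independent, and \emph{singular} otherwise. The solution $x$ is \emph{basic} if the columns of $A$ indexed by its non-integral coordinates are linearly independent.

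\begin{lemma}
\label{lem:basic}
Every feasible 4-block MILP has a basic optimal solution. A basic solution has at most $h$ singular blocks.
\end{lemma}

\begin{proof}
The feasible set is a finite union of polytopes, so some optimal solution $x$ is a vertex of its convex hull. Each non-integral coordinate of $x$ is continuous and lies strictly between its bounds, because these are integral. If a nonzero $v\in\ker A$ were supported on these coordinates, then $x$ would be the midpoint of the feasible solutions $x\pm\varepsilon v$ for small $\varepsilon>0$. Hence, $x$ is basic.

Suppose that a basic solution has $h+1$ singular blocks. For each of them, choose a nonzero $v_i\in\ker D_i$ supported on $J_i$. The vectors $B_iv_i$ vanish outside the $h$ mixed constraints. Therefore, $\sum_i\mu_iB_iv_i=\veczero$ for some coefficients $\mu_i$ that are not all zero. Placing $\mu_iv_i$ in these blocks and zero elsewhere gives a nonzero element of $\ker A$ supported on non-integral coordinates, a contradiction.
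\end{proof}

\begin{lemma}
\label{lem:list}
In time $g(k)n^{m(m+1)}$, one can compute a set $\Phi\subseteq[0,1)^q$ of at most $g(k)n^{m(m+1)}$ rational vectors that contains the global fractional part of every basic solution. The coordinates of each vector in $\Phi$ have a common denominator of at most $g(k)n^m$.
\end{lemma}

\begin{proof}
We include the zero vector in $\Phi$ and consider a basic solution with $\varphi\ne\veczero$. Partition its blocks into classes. Each singular block forms its own class. Two regular blocks are in the same class if they have the same tuple $(B_i,\bar C_i,D_i,J_i,e_i)$. By \cref{lem:basic}, the number of classes is bounded. For a regular block, (\ref{eq:carry}) determines $f_i$ from this tuple and $\varphi$. Thus, all blocks in a class $\tau$ have the same fractional part $f_\tau$. Denote their matrices by $B_\tau,\bar C_\tau,D_\tau$ and their number by $n_\tau\in[n]$.

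Since $A(x-\lfloor x\rfloor)$ is integral, we have
\begin{equation}
\label{eq:aggregated}
\bar A_0\varphi+\sum_\tau n_\tau B_\tau f_\tau\in\Z^r,
\qquad
\bar C_\tau\varphi+D_\tau f_\tau\in\Z^s\quad\text{for every }\tau.
\end{equation}
Let $w\in(0,1)^d$ list the nonzero coordinates of $\varphi$, followed by those of the vectors $f_\tau$. The dimension $d$ is bounded. Write (\ref{eq:aggregated}) as the statement that $Mw$ is integral, where $M$ is the corresponding coefficient matrix.

The matrix $M$ has full column rank. Indeed, given $v\in\ker M$, copy its part for class $\tau$ into every block of that class, keep its global part, and set all remaining coordinates to zero. The result is an element of $\ker A$ supported on non-integral coordinates of $x$, so it is zero.

The entries of $M$ have absolute value at most $n\Delta$ in the $h$ rows of the mixed constraints. In all other rows they have absolute value at most $\Delta$, since a non-mixed global constraint has coefficient zero on the support of each $f_\tau$. We distinguish two cases.

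\emph{Case $m=q$.} Multiply the local rows of class $\tau$ by $n_\tau$ and substitute $f'_\tau=n_\tau f_\tau$. This turns (\ref{eq:aggregated}) into
\[
\bar A_0\varphi+\sum_\tau B_\tau f'_\tau\in\Z^r,
\qquad
n_\tau\bar C_\tau\varphi+D_\tau f'_\tau\in\Z^s\quad\text{for every }\tau.
\]
The new coefficient matrix is integral and still has full column rank. Now only the at most $q$ columns of $\varphi$ can have entries exceeding $\Delta$ in absolute value, and these entries are at most $n\Delta$. Let $U$ be the absolute value of the determinant of a nonsingular $d\times d$ submatrix. Then $U\le d!\Delta^dn^q$, and Cramer's rule gives $U\varphi\in\Z^q$. Hence, $\varphi$ is determined by $U$ and $m$ numerators from $\{0,\dots,U-1\}$.

\emph{Case $m=h$.} Choose a nonsingular $d\times d$ submatrix of $M$ itself, and let $U$ be the absolute value of its determinant. Then $U\le d!\Delta^dn^h$ and $Uw\in\Z^d$. The submatrix contains $j\le h$ rows of mixed constraints. Replace them by unit vectors that complete the other rows to a basis. The resulting matrix $\tilde M$ is nonsingular, and its entries have absolute value at most $\Delta$. Of the coordinates of $\tilde Mw$, there are $j$ in $\frac1U\{0,\dots,U-1\}$, and the remaining $d-j$ are integers of absolute value at most $d\Delta$. Hence, $\varphi$ is determined by $U$, at most $m$ numerators, and the following data: the support of $\varphi$, the matrix $\tilde M$, the positions of the replaced rows, and the $d-j$ integers. The number of choices for these data is bounded.

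In either case, we enumerate all choices and keep the resulting vectors that lie in $[0,1)^q$. Their number is at most
\[
g(k)\sum_{U\le g(k)n^m}U^m\le g(k)n^{m(m+1)}.
\]
A common denominator is $U$ in the first case and $U|\det\tilde M|$ in the second.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}
We need two known results. The first is the main theorem of Koutecký, Lassota, and Ligthart, specialized to linear objectives. It is essential for us that it places no bound on the entries of $A_0$ and $C_i$.

\begin{theorem}[\cite{KLL}]
\label{thm:pure}
Let $A$ have the form (\ref{eq:matrix}), where the entries of all $B_i$ and $D_i$ have absolute value at most $\Delta$ and those of $A_0$ and all $C_i$ are arbitrary integers. Then an IP with matrix $A$, finite bounds, and a linear objective can be solved in time $g(p,r,s,\Delta)\cdot|I|^{\O(1)}$, where $g$ is computable.
\end{theorem}

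The second concerns the \emph{primal} and \emph{dual treedepth} of a matrix. These are the treedepths of the graphs on its columns and on its rows, respectively, in which two vertices are adjacent if their supports intersect. An $n$-fold matrix has dual treedepth at most $r+s$.

\begin{theorem}[Theorem 2 in~\cite{BKO}]
\label{thm:fractionality}
Consider a feasible program (\ref{eq:milp}) whose matrix has entries of absolute value at most $\Delta$ and primal or dual treedepth at most $d$. It has an optimal solution whose denominators are at most a computable function of $d$ and $\Delta$.
\end{theorem}

Once $\varphi$ is fixed, one might try to scale all variables by a common denominator. This would put coefficients that grow with $n$ into the matrices $B_i$ and $D_i$, and \cref{thm:pure} would no longer give an FPT bound. The next lemma avoids this. A block stores only the integer part of its variables, the support of their fractional part, and its carry. The fractional parts themselves are stored globally, in aggregated form.

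\begin{lemma}
\label{lem:fixed}
Let $U\in\Z_{\ge1}$ and $\varphi\in\frac1U\Z^q\cap[0,1)^q$. Let $X\subseteq[n]$ satisfy $|\{c_i:i\in X\}|\le k$. Call a feasible solution \emph{compatible} if its global fractional part is $\varphi$ and all its singular blocks are in $X$. In time $g(k)(|I|+\log U)^{\O(1)}$, one can either find a feasible solution that is at least as good as every compatible solution, or correctly report that no compatible solution exists.
\end{lemma}

\begin{proof}
Let $f_0\in[0,1)^p$ be $\varphi$ padded with zeros, and let $\vecone_J\in\{0,1\}^t$ denote the indicator vector of $J\subseteq[t]$.

A \emph{pattern} is a tuple $\theta=(B_\theta,\bar C_\theta,D_\theta,J_\theta,e_\theta,\gamma_\theta)$. Its first three entries are integer matrices of sizes $r\times t$, $s\times q$, and $s\times t$ with entries of absolute value at most $\Delta$. The others are a set $J_\theta\subseteq[t]$, a vector $e_\theta\in\Z^s$ with $\|e_\theta\|_\infty\le(p+t)\Delta$, and a vector $\gamma_\theta\in\{\veczero\}\cup\{c_i:i\in X\}$. The set $\Theta$ of patterns has bounded size. To each pattern we associate the polytope
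\[
P_\theta=\{f\in\R^t:\veczero\le f\le\vecone_{J_\theta},\ D_\theta f=e_\theta-\bar C_\theta\varphi\}.
\]
The pattern is \emph{admissible} for block $i$ if its matrices are $(B_i,\bar C_i,D_i)$, we have $J_\theta\subseteq R_i$ and $P_\theta\ne\emptyset$, and one of the following holds.
\begin{itemize}
\item $i\in X$ and $\gamma_\theta=c_i$. In this case, set $\pi_{i\theta}=0$.
\item $i\notin X$, $\gamma_\theta=\veczero$, and the columns of $D_\theta$ indexed by $J_\theta$ are linearly independent. In this case, $P_\theta$ is a single point $f$, and we set $\pi_{i\theta}=c_i^\top f$.
\end{itemize}
For an admissible pattern, we thus have
\begin{equation}
\label{eq:cost}
c_i^\top f=\pi_{i\theta}+\gamma_\theta^\top f\qquad\text{for all }f\in P_\theta.
\end{equation}

We set up an auxiliary program. Its global variables are $z_0\in\Z^p$, $y\in\Z^r$, and, for each pattern, $\nu_\theta\in\{0,\dots,n\}$ and $F_\theta\in\R^t$. The local variables of block $i$ are $z_i\in\Z^t$ and $\lambda_{i\theta}\in\{0,1\}$ for $\theta\in\Theta$. If $\theta$ is not admissible for block $i$, we fix $\lambda_{i\theta}=0$ and put $\pi_{i\theta}=0$. We impose the bounds $l_0\le z_0\le u_0-\lceil f_0\rceil$ and $l_i\le z_i\le u_i$, and minimize
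\[
c_0^\top(z_0+f_0)+\sum_{i\in[n]}\Bigl(c_i^\top z_i+\sum_\theta\pi_{i\theta}\lambda_{i\theta}\Bigr)+\sum_\theta\gamma_\theta^\top F_\theta.
\]
The local constraints of block $i$ are
\begin{equation}
\label{eq:aux-local}
\sum_\theta\lambda_{i\theta}=1,\qquad
C_iz_0+D_iz_i+\sum_\theta\lambda_{i\theta}e_\theta=b_i,\qquad
z_i+\sum_\theta\lambda_{i\theta}\vecone_{J_\theta}\le u_i.
\end{equation}
The global constraints, where $\theta$ ranges over $\Theta$, are
\begin{gather}
y=\sum_{i\in[n]}B_iz_i,\qquad \nu_\theta=\sum_{i\in[n]}\lambda_{i\theta},\label{eq:aux-count}\\
\veczero\le F_\theta\le\nu_\theta\vecone_{J_\theta},\qquad D_\theta F_\theta=\nu_\theta(e_\theta-\bar C_\theta\varphi),\label{eq:aux-sum}\\
A_0z_0+y+\sum_\theta B_\theta F_\theta=b_0-\bar A_0\varphi.\label{eq:aux-global}
\end{gather}
They are linear because $\varphi$ is fixed.

Let $x$ be compatible, and set $z_i=\lfloor x_i\rfloor$ for $0\le i\le n$. In block $i$, select the pattern $(B_i,\bar C_i,D_i,J_i,e_i,\gamma)$, where $\gamma=c_i$ if $i\in X$ and $\gamma=\veczero$ otherwise. Its polytope contains $f_i$, and it is admissible because the blocks outside $X$ are regular. Define $y$ and $\nu_\theta$ by (\ref{eq:aux-count}), and let $F_\theta$ be the sum of the $f_i$ over the blocks that select $\theta$. The inequality in (\ref{eq:aux-local}) reads $\lceil x_i\rceil\le u_i$, which holds as $u_i$ is integral. The same applies to the upper bound on $z_0$. The other constraints follow from (\ref{eq:carry}) and $Ax=b$. By (\ref{eq:cost}), the objective value is $c^\top x$.

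Conversely, take any solution of the auxiliary program. Set $x_0=z_0+f_0$. If block $i$ selects $\theta$, then $\nu_\theta\ge1$, and we set $x_i=z_i+F_\theta/\nu_\theta$. By (\ref{eq:aux-sum}), we have $F_\theta/\nu_\theta\in P_\theta$. Together with $J_\theta\subseteq R_i$ and (\ref{eq:aux-local}), this gives the integrality conditions, the bounds, and the local constraints of the original program. If $\nu_\theta=0$, then $F_\theta=\veczero$. Therefore, $\sum_iB_i(x_i-z_i)=\sum_\theta B_\theta F_\theta$, and (\ref{eq:aux-global}) gives the original global constraints. Again, (\ref{eq:cost}) shows that the objective values agree.

It remains to solve the auxiliary program. Its only continuous variables are the $d=t|\Theta|$ coordinates of the vectors $F_\theta$. When all integer variables are fixed, these range over a polytope whose constraint matrix is integral with entries of absolute value at most $\Delta$, and whose right-hand sides lie in $\frac1U\Z$. By Cramer's rule, its vertices lie in $\frac1W\Z^d$, where $W=U\cdot(d!\Delta^d)!$. We may thus substitute $F_\theta=F'_\theta/W$ with $F'_\theta\in\Z^t$ without changing the optimal value.

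Multiply (\ref{eq:aux-sum}) and (\ref{eq:aux-global}) by $W$, and turn the inequalities into equations with integer slack variables. The scaled constraints contain only global variables. We obtain a 4-block IP with $n$ blocks and bounded block dimensions, in which every coefficient of a local variable has absolute value at most $(p+t)\Delta$. The constraints imply finite bounds on $y$, on the $F'_\theta$, and on the slack variables, and the encoding length is $g(k)(|I|+\log U)^{\O(1)}$. \Cref{thm:pure} solves this IP in the claimed time.
\end{proof}

We can now prove the upper bounds.

\thmalgorithm*

\begin{proof}
For (a), fix the global variables at their values in an optimal solution, if there is one. These values are integral, so what remains is an $n$-fold MILP with integral data. By \cref{thm:fractionality}, there is an integer $K$, computable from $k$, such that some optimal solution has all coordinates in $\frac1K\Z$. Replace every continuous variable by $1/K$ times an integer variable, and multiply all constraints by $K$. This gives a 4-block IP whose local columns have entries of absolute value at most $K\Delta$, and we apply \cref{thm:pure}.

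For (b), compute the set $\Phi$ of \cref{lem:list}. Apply \cref{lem:fixed} to every $\varphi\in\Phi$ and every $X\subseteq[n]$ with $|X|\le h$. Return the best solution found, or report infeasibility if none is found. There are at most $|\Phi|(n+1)^h\le g(k)n^{m(m+1)+h}$ calls. If the program is feasible, then by \cref{lem:basic,lem:list} an optimal solution is compatible in one of them.

For (c), set $c=\veczero$. Then $X=[n]$ is allowed in \cref{lem:fixed}, and one call for each $\varphi\in\Phi$ suffices.
\end{proof}

\subsection{Other implications}
The proof of (c) only uses that the local cost vectors take few values. If the $c_i$ take at most $k$ distinct values, then optimization is possible in time $g(k)n^{m(m+1)}|I|^{\O(1)}$ as well. This covers stochastic programs with equally likely scenarios and a common recourse cost.

We record two further consequences, whose proofs are in \cref{sec:omitted}. The \emph{incidence graph} of a matrix joins a row to a column whenever their common entry is nonzero. Dvořák, Eiben, Ganian, Knop, and Ordyniak~\cite{DEGKO} study IPs whose incidence graph breaks into small pieces after few deletions. We say that a matrix is \emph{$d$-fractured} if deleting at most $d$ vertices of this graph leaves only components with at most $d$ vertices.

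\begin{restatable}{corollary}{corfracture}
\label{cor:fracture}
MILPs whose matrix is $d$-fractured and has entries of absolute value at most $\Delta$ can be solved in time $g(d,\Delta)|I|^{\O(d^2)}$. Deciding their feasibility is W[1]-hard with parameter $d$, even for $\Delta=1$.
\end{restatable}

When the additional variables are all integer, the argument for part (a) is not limited to $n$-fold matrices.

\begin{restatable}{proposition}{proptreedepth}
\label{prop:treedepth}
Consider a program (\ref{eq:milp}) with matrix $[C,A']$. Suppose that $C$ is an arbitrary integer matrix whose $p$ columns belong to integer variables, and that $A'$ has entries of absolute value at most $\Delta$ and primal or dual treedepth at most $d$. Then the program can be solved in time $g(p,d,\Delta)|I|^{\O(1)}$.
\end{restatable}

\section{Hardness}
\label{sec:hardness}
Both reductions compare a convex function $F$ with a quadratic form $Q$. We have $F\ge Q$ everywhere, and equality holds exactly at the points that encode a clique. Integer variables suffice to bound $F$ from above. The continuous variables are used to evaluate $Q$.

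\subsection{Encoding cliques}
Let $G$ have vertex set $\{0,\dots,N-1\}$. We may assume that $3\le\kappa\le N$. Put
\[
\alpha(v)=v+2Nv^2,\qquad R=4N^3,\qquad L=\kappa^3R^2.
\]
All labels $\alpha(v)$ lie in $\{0,\dots,R/2\}$. Since $v+v'<2N$, the sum $\alpha(v)+\alpha(v')$ determines $v+v'$ and $v^2+v'^2$, and hence the multiset $\{v,v'\}$. Let $S_1$ be the set of all labels, and let $S_2$ be the set of sums $\alpha(v)+\alpha(v')$ over the edges $vv'$ of $G$. For $S\subseteq\{0,\dots,R\}$, define $\psi_S\colon\{0,\dots,R\}\to\Z$ by
\[
\psi_S(y)=\begin{cases}y^2&\text{if }y\in S,\\y^2+1&\text{otherwise.}\end{cases}
\]
For $z_1,\dots,z_\kappa\in\{0,\dots,R/2\}$, put $z_0=z_1+\dots+z_\kappa$ and
\[
F(z)=\sum_{j=1}^\kappa\psi_{S_1}(z_j)+\sum_{1\le i<j\le\kappa}\psi_{S_2}(z_i+z_j),
\qquad
Q(z)=\sum_{j=0}^\kappa\omega_jz_j^2,
\]
where $\omega_0=1$ and $\omega_j=\kappa-1$ for $j\in[\kappa]$.

\begin{lemma}
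\label{lem:clique}
We have $F(z)\ge Q(z)$ for all $z$. Equality holds for some $z$ if and only if $G$ has a clique of size $\kappa$.
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
\sum_{j=1}^\kappa z_j^2+\sum_{1\le i<j\le\kappa}(z_i+z_j)^2=(\kappa-1)\sum_{j=1}^\kappa z_j^2+z_0^2=Q(z).
\]
Hence, $F(z)-Q(z)$ is the number of violated conditions among $z_j\in S_1$ and $z_i+z_j\in S_2$. All of them hold exactly if $z_1,\dots,z_\kappa$ are the labels of pairwise adjacent vertices. Such vertices are distinct, since $G$ has no loops.
\end{proof}

Although $F$ has $\Theta(\kappa^2)$ terms, $Q$ is a combination of only $\kappa+1$ squares. This is what makes the lower bounds tight.

We assemble our programs from \emph{families}, each consisting of $L$ blocks with identical matrices. Integer global variables, and global constraints on integer variables only, affect neither $q$ nor $h$. Both programs contain integer global variables for $z_0,\dots,z_\kappa$ and for the sums $z_i+z_j$, together with their defining equations.

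\subparagraph*{Tables.}
Let $y\in\{0,\dots,R\}$ be an integer global variable and let $\psi=\psi_S$. Set $\mu_0=\psi(1)-\psi(0)$ and $\mu_a=\psi(a+1)-2\psi(a)+\psi(a-1)$ for $0<a<R$. All these numbers lie in $\{0,\dots,4\}$, and summing the differences twice gives
\[
\psi(y)=\psi(0)+\sum_{a=0}^{R-1}\mu_a\max\{y-a,0\}.
\]
For each $a$, create $\mu_a$ blocks, each with an integer variable $v\in\{0,\dots,R\}$ and the constraint $v\ge y-a$. These are at most $4R\le L$ blocks, and we fill up the family with blocks for $a=R$. Then $\psi(0)+\sum v\ge\psi(y)$, where the sum runs over the family, and equality can be attained for every $y$.

We create such a family for each term of $F$, and let $\hat F$ be the sum of the resulting expressions. Its constant term is represented by a fixed integer global variable. Thus, $\hat F$ is a sum of integer variables, and for each $z$ its least possible value is $F(z)$.

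\subparagraph*{Products.}
Let $y\in\{0,\dots,L\}$ be an integer global variable, possibly a fixed one, and let $\rho\in[0,1]$ be a continuous global variable. Create a family whose block $a\in[L]$ has an integer variable $\beta_a\in\{0,1\}$, a continuous variable $w_a\in[0,1]$, and the constraints
\begin{equation}
\label{eq:mccormick}
w_a\le\beta_a,\qquad w_a\le\rho,\qquad w_a\ge\rho+\beta_a-1.
\end{equation}
They hold if and only if $w_a=\beta_a\rho$. Add the global constraint $\sum_a\beta_a=y$, which is not mixed. These constraints can be satisfied for all values of $y$ and $\rho$, and they force $\sum_aw_a=y\rho$. We write $\langle y\cdot\rho\rangle$ for the expression $\sum_aw_a$. Each occurrence of this notation refers to a new family.

\subsection{The reductions}

\thmhardness*

\begin{proof}
For (a), introduce one continuous global variable $\rho\in[0,1]$ and the constraint $\langle L\cdot\rho\rangle=1$, which forces $\rho=1/L$. For each $j\in\{0,\dots,\kappa\}$, create a family with blocks indexed by $a\in\{0,\dots,L-1\}$. Block $a$ has an integer variable $\sigma_{ja}\in\{0,1\}$, a continuous variable $\xi_{ja}\in[0,1]$, and the constraint $\xi_{ja}\le\sigma_{ja}$. Add the global constraints
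\begin{equation}
\label{eq:selector}
\sum_a\sigma_{ja}=1,\qquad\sum_a\xi_{ja}=\langle z_j\cdot\rho\rangle,
\end{equation}
and minimize
\[
\hat F+\sum_{j=0}^\kappa\omega_j\sum_{a=0}^{L-1}\bigl(a^2\sigma_{ja}-2aL\xi_{ja}\bigr).
\]
For each $j$, exactly one index $a_j$ has $\sigma_{ja_j}=1$. Then $\xi_{ja_j}=z_j/L$, and all other $\xi_{ja}$ vanish. As $z_j\le\kappa R/2<L$, every choice of $z$ and of the indices $a_j$ is feasible, including $a_j=z_j$. The objective value is
\[
\hat F+\sum_{j=0}^\kappa\omega_j(a_j^2-2a_jz_j)=\hat F-Q(z)+\sum_{j=0}^\kappa\omega_j(a_j-z_j)^2.
\]
Its minimum is $\min_z(F(z)-Q(z))$, and \cref{lem:clique} gives the equivalence. The mixed constraints are $\langle L\cdot\rho\rangle=1$ and the $\kappa+1$ constraints on the right of (\ref{eq:selector}).

For (b), we must evaluate $Q$ without an objective and with far fewer mixed constraints. Let $d=\lceil\sqrt{\kappa+1}\rceil\le\kappa$. Introduce two $d\times d$ matrices $E$ and $H$ of integer global variables. Require that $E$ contains $z_0,\dots,z_\kappa$ in fixed distinct positions, that $H$ contains $\omega_0z_0,\dots,\omega_\kappa z_\kappa$ in the same positions, and that all other entries are zero. To keep the coefficients in $\{-1,0,1\}$, we write $\omega_jz_j$ as a sum of $\omega_j$ integer global variables, each constrained to equal $z_j$. Then
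\[
\operatorname{tr}(H^\top E)=Q(z).
\]
The entries of $E$ and $H$ lie between $0$ and $\kappa R/2$. Hence, those of $H^\top E$ lie between $0$ and $d(\kappa R/2)^2<L$.

Introduce a third matrix $T\in\{0,\dots,L-1\}^{d\times d}$ of integer global variables, and continuous global variables $\rho_1,\dots,\rho_d,\eta_1,\dots,\eta_d\in[0,1]$. With $\rho_0$ standing for the constant $1$, impose
\begin{align}
\langle L\cdot\rho_j\rangle&=\rho_{j-1},&&j\in[d],\label{eq:powers}\\
\sum_{j\in[d]}\langle E_{aj}\cdot\rho_j\rangle&=\eta_a,&&a\in[d],\label{eq:pack}\\
\sum_{a\in[d]}\langle H_{ai}\cdot\eta_a\rangle&=\sum_{j\in[d]}\langle T_{ij}\cdot\rho_j\rangle,&&i\in[d].\label{eq:multiply}
\end{align}
Constraints (\ref{eq:powers}) and (\ref{eq:pack}) say that $\rho_j=L^{-j}$ and $\eta_a=\sum_jE_{aj}L^{-j}$. These values lie in $[0,1]$, because $0\le E_{aj}<L$. Constraint (\ref{eq:multiply}) then reads
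\[
\sum_{j\in[d]}(H^\top E)_{ij}L^{-j}=\sum_{j\in[d]}T_{ij}L^{-j}.
\]
Both sides are expansions in base $L$ with digits in $\{0,\dots,L-1\}$. Therefore, (\ref{eq:powers})--(\ref{eq:multiply}) can be satisfied for every $z$, and they force $T=H^\top E$. Finally, add the non-mixed constraint $\hat F\le\operatorname{tr}T$. The program is feasible if and only if $F(z)\le Q(z)$ for some $z$, and \cref{lem:clique} gives the equivalence. There are $2d$ continuous global variables, and the mixed constraints are the $3d$ constraints (\ref{eq:powers})--(\ref{eq:multiply}).

It remains to check the format. Each local inequality receives a local slack variable, and the global inequality in (b) receives an integer global one. All slack variables have polynomial bounds. The largest blocks are those of (\ref{eq:mccormick}), with three equations and five variables. We pad the others with zero rows and with variables fixed to zero. All matrix entries are in $\{-1,0,1\}$. There are $\O(\kappa^2)$ global variables, global constraints, and families. Since $L\le16N^9$, the number of blocks and all numbers in the programs are polynomial in $N$.
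\end{proof}

To obtain uniform programs, merge the $a$-th blocks of all families into one block, for each $a\in[L]$. The $L$ merged blocks have identical matrices and $s,t=\O(\kappa^2)$, and $q$ and $h$ are unchanged.

\subsection{Large coefficients}
\Cref{thm:algorithm} allows arbitrary coefficients in the columns of the integer global variables. This cannot be extended to even one continuous column. Such a column can supply every block with its own fractional number, and so leads to the setting shown to be hard in~\cite{BKLO}. A direct proof is in \cref{sec:omitted}.

\begin{restatable}{proposition}{proplarge}
\label{prop:large}
If the column of a continuous global variable may contain arbitrary integers, then deciding the feasibility of 4-block MILPs is NP-hard. This holds for $p=q=h=1$, $r=2$, $s=3$, and $t=5$, with all other matrix entries in $\{-1,0,1\}$.
\end{restatable}

\section*{AI Statement}
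This paper, including its proofs, was written by an AI model.

\appendix
\section{Omitted proofs}
\label{sec:omitted}

\corfracture*

\begin{proof}
Find a suitable deletion set by trying all $|I|^{\O(d)}$ possibilities. Declare the deleted rows and columns global, and let each remaining component be a block. After padding with zero rows and with variables fixed to zero, we have a 4-block MILP with $p,r,s,t\le d$. In particular, $m,h\le d$, and \cref{thm:algorithm}(b) gives the running time. The matrices in \cref{thm:hardness}(b) are $\max\{p+r,8\}$-fractured with $p+r=\O(\kappa^2)$, which gives the hardness.
\end{proof}

\proptreedepth*

\begin{proof}
It is proved in~\cite{KLL} that pure IPs with finite bounds and a matrix $[C,A']$ as in the statement can be solved in time $g(p,d,\Delta)|I|^{\O(1)}$. Suppose that our program is feasible, and fix the first $p$ variables at their values in an optimal solution. The remaining program has matrix $A'$ and integral data. By \cref{thm:fractionality}, some optimal solution has all coordinates in $\frac1K\Z$, where $K$ is computable from $d$ and $\Delta$. Replace every continuous variable by $1/K$ times an integer variable, and multiply all constraints by $K$. This preserves the support of the matrix, and hence the treedepth of $A'$, while $\Delta$ grows to at most $K\Delta$. We apply the algorithm of~\cite{KLL} to the resulting IP.
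\end{proof}

\proplarge*

\begin{proof}
We reduce from \textsc{Subset Sum} with positive integers $a_1,\dots,a_n$ and target $a_0$. Let $M=a_1+\dots+a_n$. The only global variable is a continuous variable $\rho\in[0,1]$. Block $i$ has an integer variable $\beta_i\in\{0,1\}$, a continuous variable $w_i\in[0,1]$, and the constraints
\[
w_i\le\beta_i,\qquad w_i\le a_i\rho,\qquad w_i\ge a_i\rho+\beta_i-1,
\]
each with a continuous slack variable in $[0,1]$. The global constraints are $M\rho=1$ and $\sum_iw_i=a_0\rho$. The first gives $a_i\rho\in[0,1]$, so the local constraints hold if and only if $w_i=\beta_ia_i\rho$. The second then says that $\sum_i\beta_ia_i=a_0$.
\end{proof}

\end{document}
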